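# The van der Waals–London law, uniformly in the number of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the van der Waals–London law for $M$ atoms as soon as their separation $R$ exceeds a constant independent of $M$. Under the usual neutrality and irreducibility hypotheses we obtain the $R^{-6}$ and $R^{-8}$ pair terms and the Axilrod–Teller–Muto term, with an error $O(R^{-10})$ per atom, for every arrangement of the nuclei. For atoms with orbitally degenerate ground states we obtain an effective Hamiltonian, again with uniform error. For mixtures of hydrogen and helium the results are unconditional.

## 1. Results

### 1.1 Setting

Fix $Z_*\in\mathbb N$ and the number $q\in\{1,2\}$ of spin states. Place $M\ge2$ nuclei with integer charges $1\le Z_j\le Z_*$ at points $y_j$, and put
$$r_{ij}=|y_i-y_j|,\qquad R_j=\min_{i\ne j}r_{ij},\qquad R=\min_jR_j,\qquad \Sigma_p=\sum_{i<j}r_{ij}^{-p}.$$
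With $N=\sum_j Z_j$, consider on $\bigwedge^NL^2(\mathbb R^3;\mathbb C^q)$
$$H=\sum_{k}\Big(-\Delta_{x_k}-\sum_j\frac{Z_j}{|x_k-y_j|}\Big)+\sum_{k<l}\frac1{|x_k-x_l|}+\sum_{i<j}\frac{Z_iZ_j}{r_{ij}}.$$
Let $H(n,Z)$ be the Hamiltonian of $n$ electrons and one nucleus of charge $Z$, and let $E(n,Z)$ be the bottom of its spectrum. The interaction energy is
$$W=\inf\operatorname{spec}H-\sum_jE(Z_j,Z_j).$$

Atom $j$ has the Hilbert space $\mathcal H_j=\bigwedge^{Z_j}L^2(\mathbb R^3;\mathbb C^q)$, coordinates $X_j=(z_1,\dots,z_{Z_j})$ relative to its nucleus, and dipole operator $d_j=\sum_kz_k$. Let $h_j=H(Z_j,Z_j)-E(Z_j,Z_j)$, let $P_j$ project onto $\mathcal G_j=\ker h_j$, and set
$$Q_j=1-P_j,\qquad P_{ij}=P_iP_j,\qquad G_{ij}=(h_i+h_j)^{-1}Q_iQ_j.$$

We use the following conditions.

* **(E)** $\sum_jE(n_j,Z_j)>\sum_jE(Z_j,Z_j)$ whenever $\sum_j n_j=N$ and $(n_j)\ne(Z_j)$.
* **(D)** Each $\mathcal G_j$ is irreducible under spin rotations. For $q=1$ this means $\dim\mathcal G_j=1$.
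* **(P)** For each atom, ground states with the same total spin have the same parity. For $q=1$ this means that all ground states have the same parity.

Conditions (E) and (D) are the neutrality and irreducibility conditions of [AS], the latter in the case of one ground-state spin per atom. Condition (P) is weaker than (D) and allows arbitrary orbital degeneracy.

With $y=y_i-y_j$, the interaction of atoms $i$ and $j$ is
$$I_{ij}=\sum_{z\in X_i,\,z'\in X_j}\Big(\frac1{|y+z-z'|}-\frac1{|y+z|}-\frac1{|y-z'|}+\frac1{|y|}\Big).$$
Its Taylor series is the multipole expansion $\sum_{n\ge3}r_{ij}^{-n}f^{(n)}_{ij}$. Here $f_{ij}^{(n)}$ is a sum of products of a harmonic multipole moment of order $l\ge1$ of atom $i$ and one of order $l'\ge1$ of atom $j$, with $l+l'=n-1$. In particular
$$f^{(3)}_{ij}=d_i\cdot\tau_{ij}d_j,\qquad \tau_{ij}=1-3yy^T/|y|^2.$$

Under (D), let $\phi_j$ be a normalized ground state and let $\mu_j$ be the spectral measure of $h_j$ in the vector $(d_j)_1\phi_j$. Define
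$$C_6^{ij}=\|G_{ij}^{1/2}f_{ij}^{(3)}\phi_i\otimes\phi_j\|^2,\qquad C_8^{ij}=\|G_{ij}^{1/2}f_{ij}^{(4)}\phi_i\otimes\phi_j\|^2,$$
$$C_9^{ijk}=12\iiint\frac{(\omega_1+\omega_2+\omega_3)\,d\mu_i(\omega_1)\,d\mu_j(\omega_2)\,d\mu_k(\omega_3)}{(\omega_1+\omega_2)(\omega_2+\omega_3)(\omega_1+\omega_3)}.$$
These numbers are positive. By rotation invariance they depend only on the species of the atoms.

### 1.2 Previous results

* Lieb and Thirring [LT] proved an upper bound $W\le-\sum c_{ij}r_{ij}^{-6}$ with non-sharp constants.
* Anapolitanos and Sigal [AS] proved $W=-\sum C_6^{ij}r_{ij}^{-6}+O(R^{-7})$ under (E) and (D), for fixed $M$. They also showed that (E) is necessary.
* The best dependence on $M$ that I know of is due to Anapolitanos [A]. For $q=1$ and $R\ge CN^{4/3}$ he bounds the remainder by $C\Sigma_7+CM^4R^{-9}(1+N^{Z_*}e^{-cR})$. His sharp upper bound requires $R\ge CM^{1/3}$.
* Barbaroux, Hartig, Hundertmark and Vugalter [BHHV] derived the terms through order $R^{-9}$, including the Axilrod–Teller–Muto term, for fixed $M$ and dilations of a fixed configuration.
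* For two atoms, see also [MS, CCS] for asymptotic series, and [ALR] for derivatives and for the case where only one atom is irreducible.

None of these asymptotic results applies at fixed density as $M\to\infty$.

### 1.3 New results

Throughout, the positive constants $R_0,C,c$ **depend only on $Z_*$**.

**Theorem 1.** *Assume (E) and (D). For every $M$ and every configuration with $R\ge R_0$,*
$$\Bigg|W+\sum_{i<j}\Big(\frac{C_6^{ij}}{r_{ij}^6}+\frac{C_8^{ij}}{r_{ij}^8}\Big)-\sum_{i<j<k}C_9^{ijk}\,\frac{1+3\cos\beta_1\cos\beta_2\cos\beta_3}{r_{ij}^3r_{jk}^3r_{ik}^3}\Bigg|\le \frac{C\,\Sigma_9}{R},$$
*where $\beta_1,\beta_2,\beta_3$ are the angles of the triangle $y_iy_jy_k$. The right side is $O(MR^{-10})$. In particular,*
$$\Big|W+\sum_{i<j}C_6^{ij}r_{ij}^{-6}\Big|\le C\sum_{i<j}r_{ij}^{-8}.$$

**Theorem 2.** *Assume (E) and (P). On $\bigotimes_j\mathcal G_j$ define*
$$H_{\rm eff}=\sum_{i<j}P_{ij}\Big(r_{ij}^{-5}f_{ij}^{(5)}-r_{ij}^{-6}f_{ij}^{(3)}G_{ij}f_{ij}^{(3)}\Big)P_{ij}.$$
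*For every $M$ and every configuration with $R\ge R_0$,*
$$|W-\min\operatorname{spec}H_{\rm eff}|\le C\Sigma_7.$$

In both theorems the upper bound on $W$ holds without (E).

**Proposition 3.** *For $q=2$, conditions (E) and (D) hold for every mixture of hydrogen and helium atoms.*

Thus London's pair sum has relative error $O(R^{-2})$, however many atoms there are. In particular, one may take the thermodynamic limit of a hydrogen or helium crystal at fixed spacing $R\ge R_0$. Theorem 1 then determines every limit point of the energy per atom up to $O(R^{-10})$.

For heavier atoms (E) remains a hypothesis. We do not treat derivatives of $W$, or the pseudo-relativistic kinetic energy also allowed in [BHHV].

### 1.4 Method

There are two obstacles to uniformity. The dipole interaction $r^{-3}$ is not summable in three dimensions, and a large system may contain many ions, which produce long-range fields.

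We write the interaction of neutral atoms as a bounded quadratic form in their polarization fields. Completing a square at each atom then gives a nonnegative form $K$ with an explicit zero mode, and $K$ controls all errors. The fields of the ions are controlled by their own Coulomb energy. No spectral gap for the whole system is used.

Sums of squares were used to reproduce perturbation theory by Hastings [H]. The zero mode is of coupled-cluster form [CK], and the smearing of charges is Onsager's idea [O].

## 2. Preliminaries

We always assume $R\ge R_0$, increasing $R_0$ as needed. We use these standard facts.

* By the HVZ and Zhislin theorems and exponential decay (see [HS]), $E(n+1,Z)\le E(n,Z)\le 0$, and the first inequality is strict for $n<Z$. Moreover $0<\dim\mathcal G_j<\infty$ and $h_j\ge\gamma Q_j$ with $\gamma=\gamma(Z_*)>0$. With $w_j=(1+|X_j|^2)^{1/2}$, every $w_j^mP_j$ is bounded.
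* By Lieb's theorem [L], $E(n,Z)=E(2Z,Z)$ for $n\ge2Z$.
* The operators $\partial_a\partial_b(-\Delta)^{-1}$ are bounded on $L^4(\mathbb R^3)$ [St].

Under (P), $P_jBP_j=0$ for every spin-independent $B$ that is odd under $X_j\mapsto-X_j$.

Under (D), Schur's lemma shows that spin-independent operators compress to scalars on each $\mathcal G_j$ and on their tensor products. In particular, spatial rotations act trivially on $\mathcal G_j$ and inversion acts as a sign.

Define
$$\delta_j=\Big(\sum_{i\ne j}r_{ij}^{-4}\Big)^{1/4},\qquad t_{ijk}=(r_{ij}r_{jk}r_{ik})^{-3}.$$

**Lemma 4.** *For $p\ge4$,*
$$R_j^{-1}\le\delta_j\le \frac CR,\qquad R_j\delta_j^4\le \frac C{R^{3}},\qquad \sum_{i\ne j}r_{ij}^{-p}\le\delta_j^p,\qquad\sum_j\delta_j^p\le C_p\Sigma_p .$$
*Summing over distinct indices, $\sum_{j,k}t_{ijk}\le CR^{-9}$ and $\sum_{i,j,k}t_{ijk}\le C\Sigma_9$.*

*Proof.* The balls $B(y_i,R_i/2)$ are disjoint. Comparison with $\int_{|x|>R_j/2}|x|^{-4}dx$ gives
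$$\sum_{i\ne j}R_i^3r_{ij}^{-4}\le C/R_j.\tag{1}$$
This proves the first two assertions. The third is the inclusion $\ell^4\subset\ell^p$.

Hölder's inequality with the weights in (1) gives
$$\delta_j^p\le C_p\sum_{i\ne j}(R_jR_i^3)^{1-p/4}r_{ij}^{-4}\le C_p\sum_{i\ne j}\min(R_i,R_j)^{4-p}r_{ij}^{-4}.$$
Sum over $j$ and use symmetry to restrict to $R_i\ge R_j$. By (1), the result is at most $C_p\sum_jR_j^{-p}\le 2C_p\Sigma_p$.

The last two bounds follow from
$$3t_{ijk}\le(r_{ij}r_{ik})^{-9/2}+(r_{ij}r_{jk})^{-9/2}+(r_{ik}r_{jk})^{-9/2}.\qquad\square$$

We use Lemma 4 below without further mention.

**Lemma 5.** $\|w_je^{-th_j}Q_jw_j^{-1}\|\le Ce^{-ct}$ *for* $t\ge0$.

*Proof.* Drop the index and let $u=e^{-th}Qf$. Since $|\nabla w|\le1$ and $Pw$ is bounded,
$$\tfrac12\tfrac d{dt}\|wu\|^2=-\langle wu,hwu\rangle+\||\nabla w|u\|^2\le-\gamma\|wu\|^2+Ce^{-2\gamma t}\|f\|^2 .$$
Apply Gronwall's inequality and $\|wQf\|\le C\|wf\|$. The computation is justified by using $\min(w,n)$ and letting $n\to\infty$. $\square$

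The next lemma shows that (E) implies a uniform version of itself.

**Lemma 6.** *Assume (E). If $n_0,\dots,n_M\ge0$ and $\sum_{j\ge0}n_j=N$, then*
$$\sum_{j\ge1}\big(E(n_j,Z_j)-E(Z_j,Z_j)\big)\ge c\nu,\qquad \nu:=n_0+\sum_{j\ge1}|n_j-Z_j|.$$

*Proof.* By Lieb's theorem, moving electrons in excess of $2Z_j$ into $n_0$ changes neither side. After doing so, list the nonzero charges $Z_j-n_j$, together with $n_0$ entries $-1$ for the free electrons. The entries lie in $[-Z_*,Z_*]$ and sum to zero.

Choose entries successively, each with sign opposite to the current partial sum. The partial sums stay in $[-Z_*,Z_*]$, so within $2Z_*+1$ steps one of them vanishes or two coincide. Repeating this splits the list into blocks of sum zero and length at most $2Z_*+1$.

The energy of a block is the sum of $E(n_j,Z_j)-E(Z_j,Z_j)$ over its ions. If the block has no free electron, its energy is positive by (E). Otherwise, attach its free electrons one at a time to its positive ions. This strictly lowers the energy, and the final energy is nonnegative by (E).

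So every block has positive energy. The possible block energies form a finite set depending only on $Z_*$, and each block contributes at most $Z_*(2Z_*+1)$ to $\nu$. $\square$

## 3. A model of distinguishable neutral atoms

### 3.1 Definition

Let $\vartheta$ equal $0$ on $[0,1]$, equal $\pi/2$ on $[2,\infty)$, and be linear in between. Put $\ell_j=R_j/20$ and
$$\Theta_j=\cos\vartheta\Big(\frac{\max_k|z_k|}{2\ell_j}\Big),\qquad\theta_j=\Theta_j^2,\qquad U_j=R_j^{-2}\,\mathbf 1\big(\max_k|z_k|\ge\ell_j\big).$$
Note that $\theta_jw_j\le CR_j$. For $J\subset\{1,\dots,M\}$ define, on $\mathcal H_J=\bigotimes_{j\in J}\mathcal H_j$,
$$\mathsf H_J=\sum_{j\in J}h_j+\sum_{i<j\in J}V_{ij},\qquad V_{ij}=\theta_i\theta_jI_{ij}.$$
The quantities $R_j,\delta_j,\Sigma_p$ always refer to the full configuration.

Let $V'_{ij}(X_i,X_j)=V_{ij}(-X_i,X_j)$. On the support of $V_{ij}$ we have $|z|+|z'|\le\frac25r_{ij}$. Each summand of $I_{ij}$ equals
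$$-\int_0^1\!\!\int_0^1\big[(z\cdot\nabla)(z'\cdot\nabla)|\cdot|^{-1}\big](y+tz-t'z')\,dt\,dt'.$$
Taylor's theorem and $1-\theta_j\le CR_j^{-4}w_j^4$ therefore give
$$|V_{ij}|\le Cr_{ij}^{-3}w_iw_j,\qquad|V_{ij}+V_{ij}'|\le Cr_{ij}^{-4}w_i^2\,\theta_jw_j,\tag{2}$$
$$\Big|V_{ij}-\sum_{n=3}^6r_{ij}^{-n}f^{(n)}_{ij}\Big|\le Cr_{ij}^{-3}(R_i^{-4}+R_j^{-4})(w_iw_j)^8.\tag{3}$$
Under (D) we also have
$$P_iV_{ij}P_i=0.\tag{4}$$
Indeed, we may average $V_{ij}$ over rotations of $X_i$, and this average vanishes by Newton's theorem.

Define
$$S_{ij}=S_{ji}=G_{ij}V_{ij}P_{ij},\qquad\Lambda_{ij}=P_{ij}V_{ij}P_{ij}-S_{ij}^*(h_i+h_j)S_{ij}.$$
Since $G_{ij}=\int_0^\infty e^{-th_i}e^{-th_j}Q_iQ_j\,dt$, Lemma 5 and (2) give
$$\|w_iw_jS_{ij}\|\le Cr_{ij}^{-3}.\tag{5}$$

### 3.2 The expected energy

We prove the two theorems together, using the following notation.

* **Case D** (Theorem 1). Define scalars by $\Lambda_{ij}=\lambda_{ij}P_{ij}$ and $P_{ij}P_k\,S_{ik}^*V_{ij}S_{jk}\,P_{ij}P_k=\lambda_{ijk}P_{ij}P_k$. Put $\Lambda(J)=\sum_{i<j\in J}\lambda_{ij}+\sum\lambda_{ijk}$, where the last sum is over ordered triples of distinct elements of $J$. Put $\Xi=R^{-1}\Sigma_9$.
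* **Case P** (Theorem 2). Let $\Lambda(J)$ be the lowest eigenvalue of $\sum_{i<j\in J}\Lambda_{ij}$ on $\bigotimes_{j\in J}\mathcal G_j$. Put $\Xi=\Sigma_7$.

Write $\Lambda=\Lambda(\{1,\dots,M\})$.

**Lemma 7.** *We have $\|\Lambda_{ij}\|\le Cr_{ij}^{-5}$ and $|\Lambda(J)-\Lambda|\le CR^{-5}(M-|J|)$. Moreover, $\Lambda$ differs by at most $C\Xi$ from the approximation to $W$ stated in the corresponding theorem.*

*Proof.* Every product in $f^{(3)}$, $f^{(4)}$ and $f^{(6)}$ contains an odd multipole. By (P), the compressions of $\theta_i\theta_jf^{(n)}_{ij}$ therefore vanish for $n=3,4,6$. Taylor's theorem and (3) give
$$\Lambda_{ij}=P_{ij}\big(r_{ij}^{-5}f_{ij}^{(5)}-r_{ij}^{-6}f_{ij}^{(3)}G_{ij}f_{ij}^{(3)}\big)P_{ij}+O\big(r_{ij}^{-5}(R_i^{-2}+R_j^{-2})\big).$$
The errors sum to $O(\Sigma_7)$. Together with $|\lambda_{ijk}|\le Ct_{ijk}$, this proves everything except the last assertion in Case D.

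In Case D the first-order term vanishes by (4). The range of $f^{(n)}_{ij}P_{ij}$ lies in the angular momentum sectors $(l,l')$ with $l+l'=n-1$. These sectors are mutually orthogonal and invariant under $G_{ij}$. Hence (3) gives
$$\lambda_{ij}=-C_6^{ij}r_{ij}^{-6}-C_8^{ij}r_{ij}^{-8}+O\big(r_{ij}^{-6}(R_i^{-4}+R_j^{-4})\big),$$
and these errors sum to $O(\Sigma_{10})$.

In $\lambda_{ijk}$, replacing each $V$ by its dipole part costs $O(R^{-1}t_{ijk})$ by (3). Rotation invariance gives $P_j(d_j)_ae^{-th_j}(d_j)_bP_j=\delta_{ab}\int e^{-t\omega}d\mu_j(\omega)\,P_j$. Thus
$$\lambda_{ijk}=t_{ijk}\operatorname{tr}(\tau_{ij}\tau_{jk}\tau_{ki})\iiint\frac{d\mu_i(\omega_1)\,d\mu_j(\omega_2)\,d\mu_k(\omega_3)}{(\omega_1+\omega_3)(\omega_2+\omega_3)}+O(R^{-1}t_{ijk}).$$
The trace equals
$$-6+9\sum_a\cos^2\beta_a+27\prod_a\cos\beta_a=3+9\prod_a\cos\beta_a.$$
Summing over the six orderings of each triple produces $C_9^{ijk}$. $\square$

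It remains to prove that $|W-\Lambda|\le C\Xi$.

### 3.3 Polarization fields

Write $D(\rho,\rho')=\iint\rho(x)\rho'(x')|x-x'|^{-1}dx\,dx'$. Fix a smooth radial probability density $g$ supported in $B(0,1/2)$, and let $g_j=\ell_j^{-3}g(\cdot/\ell_j)$. The smeared charge of atom $j$ and its polarization field are
$$\rho_j=Z_j\,g_j(\cdot-y_j)-\sum_kg_j(\cdot-y_j-z_k),\qquad F_j=\theta_j\sum_kz_k\int_0^1g_j(\cdot-y_j-tz_k)\,dt.$$
Both depend on $X_j$. We have $\operatorname{div}F_j=\theta_j\rho_j$, and the fields $F_j$ are supported in the disjoint balls $B_j=B(y_j,5\ell_j)$.

Let $\Pi$ be the orthogonal projection onto gradients in $L^2(\mathbb R^3;\mathbb R^3)$. By Newton's theorem,
$$V_{ij}=D(\operatorname{div}F_i,\operatorname{div}F_j)=4\pi\langle F_i,\Pi F_j\rangle.$$
Expand $F_j$ in a real orthonormal basis of $L^2(B_j;\mathbb R^3)$. Its coefficients $F_{j\alpha}$ are real multiplication operators on $\mathcal H_j$, and
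$$V_{ij}=\sum_{\alpha,\beta}T_{i\alpha,j\beta}F_{i\alpha}F_{j\beta},\qquad\|T\|\le4\pi,\qquad\sum_\alpha F_{j\alpha}^2\le CR_j^{-3}\theta_j^2w_j^2.\tag{6}$$
Here $T$ is the matrix of $4\pi\Pi$ with the blocks $i=j$ set to zero. It is a difference of two matrices between $0$ and $4\pi$, which gives the norm bound. The series converges boundedly and pointwise, hence strongly.

The bound on $\|T\|$ replaces the missing summability of $r^{-3}$.

## 4. The energy of the model

Fix $J$. In this section all site indices belong to $J$. For a normalized $\psi$ in the form domain of $\mathsf H_J$, write $\langle B\rangle=\langle\psi,B\psi\rangle$ and define
$$S_i=\sum_{j\ne i}S_{ij},\qquad A_i=Q_i+S_i,\qquad K=\sum_i\|h_i^{1/2}A_i\psi\|^2.$$
Also define the vector fields $\Phi_j=\langle F_j-P_jF_jP_j\rangle\in L^2(B_j;\mathbb R^3)$.

**Proposition 8.** *In both cases the following hold.*

(a) *Every such $\psi$ satisfies $\langle\mathsf H_J\rangle\ge\Lambda(J)+\frac12K-C\Xi$.*

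(b) *Some such $\psi$ satisfies $K=0$ and $\langle\mathsf H_J\rangle\le\Lambda(J)+C\Xi$.*

(c) *Every such $\psi$ satisfies $\sum_j\big(\langle U_j\rangle+\|\Phi_j\|_2^2\big)\le CR^{-1}(K+\Sigma_9)$.*

The rest of this section proves the proposition. Put
$$\mathcal E=R^{-1}(K+\Sigma_9)+(R^{-1}K\Sigma_9)^{1/2}.$$
For large $R_0$, any error $O(\mathcal E)$ is bounded by $\frac12K+CR^{-1}\Sigma_9$.

### Step 1. A priori estimates

Let $s=(t,\alpha)$, and let $\int ds$ stand for $\sum_\alpha\int_0^\infty dt$. Define
$$a_{is}=e^{-th_i}Q_iF_{i\alpha}P_i,\qquad b^j_{is}=\sum_\beta T_{i\alpha,j\beta}\,a_{j(t,\beta)}.$$
Then $a_{is}$ acts on site $i$, $b_{is}^j$ acts on site $j$, and
$$S_{ij}=\int a_{is}b^j_{is}\,ds.$$
By (6), Lemma 5 and the spectral theorem,
$$\int\big(\|w_ia_{is}\|_{\rm HS}^2+\|h_i^{1/2}a_{is}\|_{\rm HS}^2\big)\,ds\le CR_i^{-3},\tag{7}$$
with Hilbert–Schmidt norms taken on $\mathcal H_i$. This also justifies the sums and integrals over $s$ below.

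Define elements of $L^2(ds;\mathcal H_J)$ by $\varphi_{ij}(s)=(b_{is}^j)^*\psi$ and $\varphi_i=\sum_j\varphi_{ij}$. Note that $\varphi_{ii}=0$. Put
$$\eta_i^2=\|\varphi_i\|^2+\sum_j\|\varphi_{ij}\|^2.$$
Apply $T$ to the family of vectors $a_{j(t,\beta)}^*\psi=a_{j(t,\beta)}^*Q_j\psi$, first for all $j$ together and then for each $j$ separately. By (7),
$$\sum_i\eta_i^2\le C\sum_jR_j^{-3}\|Q_j\psi\|^2.\tag{8}$$

Let $L=w_i$ or $L=h_i^{1/2}$. Operators on different sites commute, so for distinct $i,j,k$,
$$\langle LS_{ij}\psi,LS_{ik}\psi\rangle=\iint\big\langle La_{is}\varphi_{ik}(s'),\,La_{is'}\varphi_{ij}(s)\big\rangle\,ds\,ds'.$$
By (7), the right side is a sesquilinear form in $(\varphi_{ik},\varphi_{ij})$ of norm at most $CR^{-3}$. Write its sum over $j\ne k$ as the unrestricted sum minus the diagonal. This yields
$$\Big|\,\|LS_i\psi\|^2-\sum_{j\ne i}\|LS_{ij}\psi\|^2\Big|\le CR^{-3}\eta_i^2.\tag{9}$$

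Set $\xi_i^2=\|A_i\psi\|^2+R^{-3}\eta_i^2$. From (5), (9) and $Q_i=A_i-S_i$ we get
$$\|w_iS_i\psi\|\le C(\delta_i^3+R^{-3/2}\eta_i),\qquad\|Q_i\psi\|\le C(\delta_i^3+\xi_i).\tag{10}$$
Since $A_i=Q_iA_i$, we have $\sum_i\|A_i\psi\|^2\le K/\gamma$. Insert (10) into (8) and absorb the term $CR^{-6}\sum_i\eta_i^2$. The result is
$$\sum_i\eta_i^2\le C(R^{-3}K+\Sigma_9),\qquad\sum_i\xi_i^2\le C(K+R^{-3}\Sigma_9).\tag{11}$$

### Step 2. Completing the square

Put
$$Y^0_{ij}=P_iV_{ij}P_i-P_{ij}V_{ij}P_{ij},\qquad Y_{ij}=Q_iV_{ij}Q_j-\tfrac12Q_iQ_jV_{ij}Q_iQ_j.$$
Inserting $1=P+Q$ on both sides at both sites gives
$$V_{ij}=P_{ij}V_{ij}P_{ij}+(Q_iQ_jV_{ij}P_{ij}+\text{adjoint})+Y^0_{ij}+Y^0_{ji}+Y_{ij}+Y_{ji}.$$
Moreover $\sum_ih_iS_i=\sum_{i<j}Q_iQ_jV_{ij}P_{ij}$. Expanding $K$ and using (9) with $L=h_i^{1/2}$, we obtain
$$\langle\mathsf H_J\rangle=K+\sum_{i<j}\langle\Lambda_{ij}\rangle+\sum_{i\ne j}\langle Y^0_{ij}\rangle+\sum_{i\ne j}\langle Y_{ij}\rangle+O(\mathcal E).\tag{12}$$

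**The terms $Y^0$.** In Case D they vanish by (4). In Case P, $P_iV_{ij}P_i=\frac12P_i(V_{ij}+V'_{ij})P_i$. By (2), this is a matrix-valued function of $X_j$ of norm at most $Cr_{ij}^{-4}\theta_jw_j$. Hence
$$\sum_{i\ne j}|\langle Y^0_{ij}\rangle|\le C\sum_j\delta_j^4\big(\|Q_j\psi\|+R_j\|A_j\psi\|^2+\|w_jS_j\psi\|^2\big)\le C(\Sigma_7+\mathcal E).\tag{13}$$
Here we used (10), (11) and $\delta_j^4\xi_j\le\delta_j^7+\delta_j\xi_j^2$.

**The terms $Y$.** By (2),
$$|\langle u,Y_{ij}v\rangle|\le Cr_{ij}^{-3}\|w_iQ_iu\|\,\|w_jQ_jv\|.\tag{14}$$
By (6), $Y_{ij}$ is a combination, with coefficients $1$ and $-\frac12$, of the two operators
$$\sum_{\alpha,\beta}T_{i\alpha,j\beta}\tilde F_{i\alpha}^*\tilde F_{j\beta},\qquad\tilde F=FQ\ \text{ or }\ \tilde F=QFQ.\tag{15}$$
Consequently, for families of vectors $u=(u_i)$ and $v=(v_j)$,
$$\Big|\sum_{i\ne j}\langle u_i,Y_{ij}v_j\rangle\Big|\le C\|u\|_*\|v\|_*,\qquad\|u\|_*^2:=\sum_iR_i^{-3}\|\theta_iw_iQ_iu_i\|^2.$$
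We have $\|(A_i\psi)\|_*^2\le CR^{-1}K$. By (10) and (11), $\|(S_i\psi)\|_*^2\le C(\Sigma_9+R^{-9}K)$. Substituting $Q_i\psi=A_i\psi-S_i\psi$ gives
$$\sum_{i\ne j}\langle Y_{ij}\rangle=\mathcal Y+O(\mathcal E),\qquad\mathcal Y:=\sum_{i\ne j}\langle S_i\psi,Y_{ij}S_j\psi\rangle=O(\Sigma_9+\mathcal E).\tag{16}$$
This suffices in Case P.

### Step 3. The three-body term in Case D

We show that
$$\mathcal Y=\sum\lambda_{ijk}+O(\mathcal E).\tag{17}$$
The quantity $\mathcal Y$ is the sum of $\langle S_{ik}\psi,Y_{ij}S_{jl}\psi\rangle$ over $i\ne j$, $k\ne i$, $l\ne j$. There are four kinds of terms.

**(i) $k=j$ and $l=i$.** The term is $\frac12\langle S_{ij}^*V_{ij}S_{ij}\rangle$. Let $S'_{ij}=G_{ij}V'_{ij}P_{ij}$. Inversion of atom $i$ is a sign on $\mathcal G_i$, so
$$S_{ij}^*V_{ij}S_{ij}=(S_{ij}')^*V'_{ij}S'_{ij}.$$
By (2) and Lemma 5, $\|w_iw_j(S_{ij}+S'_{ij})\|\le Cr_{ij}^{-4}$. By (2) and (5), the right side above therefore equals $-S_{ij}^*V_{ij}S_{ij}+O(r_{ij}^{-10})$. So these terms sum to $O(\Sigma_{10})$.

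**(ii) Exactly one of $k=j$, $l=i$ holds.** The two alternatives give complex conjugate sums. For the first,
$$\sum_{l\ne i,j}\langle S_{ij}\psi,Y_{ij}S_{jl}\psi\rangle=\int\big\langle S_{ij}(\varphi_j-\varphi_{ji})(s),\,Y_{ij}a_{js}\psi\big\rangle\,ds.$$
By (5), (7) and (14), this is $O(r_{ij}^{-6}\xi_j)$. The total is at most
$$C\sum_j\delta_j^6\xi_j\le C\sum_j(\delta_j^{11}+\delta_j\xi_j^2)\le C\mathcal E.$$

**(iii) $k=l$.** The operator $S_{ik}^*Y_{ij}S_{jk}$ has norm at most $Ct_{ijk}$, and its compression by $P_iP_jP_k$ is $\lambda_{ijk}$. Its expectation thus differs from $\lambda_{ijk}$ by at most
$$Ct_{ijk}\big(\|Q_i\psi\|+\|Q_j\psi\|+\|Q_k\psi\|\big).$$
By (10), $\|Q_i\psi\|\le C(R^{-1}+R\xi_i^2)$. The errors sum to at most $CR^{-1}\Sigma_9+CR^{-8}\sum_i\xi_i^2\le C\mathcal E$.

**(iv) All four indices are distinct.** Commuting the operators on sites $k$ and $l$ past the others, the term equals $\Gamma_{ij}(\varphi_{jl},\varphi_{ik})$, where
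$$\Gamma_{ij}(u,v)=\iint\big\langle a_{is}u(s'),\,Y_{ij}a_{js'}v(s)\big\rangle\,ds\,ds'.$$
These forms satisfy
$$|\Gamma_{ij}(u,v)|\le CR^{-3}r_{ij}^{-3}\|u\|\|v\|,\tag{18}$$
$$\Big|\sum_{i\ne j}\Gamma_{ij}(u_j,v_i)\Big|\le CR^{-6}\Big(\sum_j\|u_j\|^2\Big)^{1/2}\Big(\sum_i\|v_i\|^2\Big)^{1/2}.\tag{19}$$
Bound (18) follows from (7) and (14). For (19), each operator in (15) contributes
$$\sum T_{i\alpha,j\beta}\Big\langle\int(\tilde F_{j\beta}a_{js'})^*u_j(s')\,ds',\ \int(\tilde F_{i\alpha}a_{is})^*v_i(s)\,ds\Big\rangle.$$
Now use $\|T\|\le4\pi$ and $\sum_\alpha\int\|\tilde F_{i\alpha}a_{is}\|_{\rm HS}^2ds\le CR^{-6}$, which follows from (6) and (7).

The sum of all terms of kind (iv) is
$$\sum_{i\ne j}\Gamma_{ij}(\varphi_j-\varphi_{ji},\,\varphi_i-\varphi_{ij})-\sum_k\sum_{i\ne j}\Gamma_{ij}(\varphi_{jk},\varphi_{ik}).$$
Apply (19) to $\sum\Gamma_{ij}(\varphi_j,\varphi_i)$ and, for each $k$, to the last sum. The remaining terms contain $\varphi_{ij}$ or $\varphi_{ji}$. By (18) they are bounded by
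$$CR^{-3}\sum_{i\ne j}r_{ij}^{-3}\eta_j\|\varphi_{ij}\|\le CR^{-3}\Big(\sum_j\delta_j^6\eta_j^2\Big)^{1/2}\Big(\sum_i\eta_i^2\Big)^{1/2}.$$
Altogether, kind (iv) contributes at most $CR^{-6}\sum_i\eta_i^2\le C\mathcal E$. This proves (17).

### Step 4. Proof of (a)

By (10) and (11),
$$\sum_{i<j}r_{ij}^{-5}\langle Q_i+Q_j\rangle\le C\sum_i\delta_i^5(\delta_i^6+\xi_i^2)\le C\mathcal E.\tag{20}$$
In Case D, this allows us to replace $\langle\Lambda_{ij}\rangle$ by $\lambda_{ij}$. Then (12), (16) and (17) give
$$\langle\mathsf H_J\rangle=K+\Lambda(J)+O(\mathcal E),\tag{21}$$
which proves (a).

In Case P, consider the map
$$B\mapsto P_jBP_j+\frac{\operatorname{tr}B}{\dim\mathcal G_j}\,Q_j$$
from operators on $\mathcal G_j$ to operators on $\mathcal H_j$. It is unital and completely positive. The tensor product of these maps therefore sends $\sum\Lambda_{ij}$ to an operator bounded below by $\Lambda(J)$.

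The image of $\Lambda_{ij}$ differs from $\Lambda_{ij}$ by an operator between $\pm\|\Lambda_{ij}\|(Q_i+Q_j)$. By (20), $\sum\langle\Lambda_{ij}\rangle\ge\Lambda(J)-C\mathcal E$. Now (a) follows from (12), (13) and (16).

### Step 5. Proof of (b)

Two operators $S_{ij}$ that share a site have product zero, because $P_iQ_i=0$. Hence all the $S_{ij}$ commute. Put $S=\sum_{i<j}S_{ij}$ and, for $0\ne\Omega\in\bigotimes_j\mathcal G_j$, take
$$\psi=e^{-S}\Omega/\|e^{-S}\Omega\|.$$
The exponential is a finite sum, and $\psi$ lies in the domain of every $h_j$.

We have $e^{-S}\Omega=(1-S_i)\Omega_i$, where $\Omega_i=e^{-(S-S_i)}\Omega\in\operatorname{Ran}P_i$. Thus
$$A_ie^{-S}\Omega=(Q_i+S_i)(1-S_i)\Omega_i=0,$$
so $K=0$. In Case D, (b) follows from (21).

In Case P, choose $\Omega$ with $\sum\Lambda_{ij}\Omega=\Lambda(J)\Omega$. For a pair $i<j$ let $\hat S_j=S_j-S_{ij}$. Since $\Lambda_{ij}S_i=\Lambda_{ij}\hat S_j=0$,
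$$\Lambda(J)=\sum_{i<j}\langle e^{-S}\Lambda_{ij}e^S\rangle=\sum_{i<j}\big\langle(1-S_i)(1-\hat S_j)\Lambda_{ij}\big\rangle.$$
From $S_i^*\psi=\int a_{is}^*\varphi_i(s)\,ds$ we get $\|S_i^*\psi\|\le C\xi_i$. In the same way, $\|\hat S_j^*\psi\|\le C\xi_j$.

The operator $\Lambda_{ij}$ commutes with $(b^l_{js})^*$ for $l\ne i,j$. So the proof of (9), applied to the vector $\Lambda_{ij}\psi$, gives
$$\|\hat S_j\Lambda_{ij}\psi\|\le Cr_{ij}^{-5}(\delta_j^3+\xi_j).$$
Using (11) with $K=0$, we conclude that
$$\Big|\Lambda(J)-\sum_{i<j}\langle\Lambda_{ij}\rangle\Big|\le C\sum_i\delta_i^5(\xi_i+\xi_i^2)\le C\sum_i(\delta_i^{10}+\xi_i^2)\le CR^{-1}\Sigma_9.$$
Together with (12), (13) and (16), this proves (b).

### Step 6. Proof of (c)

Write $\psi=P_j\psi+A_j\psi-S_j\psi$. On these three terms use $U_j\le CR_j^{-2-2m}w_j^{2m}$ with $m=4,0,1$ respectively:
$$\langle U_j\rangle\le C\big(R_j^{-10}+R^{-2}\|A_j\psi\|^2+R_j^{-4}\|w_jS_j\psi\|^2\big).$$
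The coefficients of $\Phi_j$ are $\operatorname{Re}\langle(1+P_j)\psi,F_{j\alpha}Q_j\psi\rangle$. This equals
$$\operatorname{Re}\langle(1+P_j)\psi,F_{j\alpha}A_j\psi\rangle-\operatorname{Re}\int\big\langle(1+P_j)\varphi_j(s),\,F_{j\alpha}a_{js}\psi\big\rangle\,ds.$$
By (6) and (7), $\|\Phi_j\|_2^2\le C(R^{-1}\|A_j\psi\|^2+R^{-6}\eta_j^2)$. Sum over $j$ and use (10) and (11). This completes the proof of Proposition 8. $\square$

## 5. The upper bound on $W$

Take $\psi$ from Proposition 8(b) with $J=\{1,\dots,M\}$. We confine each atom to its ball by a trace-preserving operation.

Let $\varpi_j$ be the density matrix proportional to $\Theta_jP_j\Theta_j$. It is rotation invariant. Also $\operatorname{tr}(\varpi_jh_j)\le CR_j^{-2}$, because $\langle\Theta_j\phi,h_j\Theta_j\phi\rangle=\||\nabla\Theta_j|\phi\|^2$ for $\phi\in\mathcal G_j$.

At each site apply to $|\psi\rangle\langle\psi|$ the completely positive, trace-preserving map whose dual is
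$$\mathcal C_j(B)=\Theta_jB\Theta_j+\operatorname{tr}(\varpi_jB)(1-\theta_j).$$
The IMS formula for the partition $\Theta_j,\sqrt{1-\theta_j}$, together with $h_j\ge0$, gives $\mathcal C_j(h_j)\le h_j+CU_j$. Newton's theorem gives $(\mathcal C_i\otimes\mathcal C_j)(I_{ij})=V_{ij}$, since the terms containing $\varpi_i$ or $\varpi_j$ vanish.

In the resulting mixed state, the electrons of atom $j$ lie within distance $4\ell_j$ of $y_j$. These balls are separated, so normalized antisymmetrization between different atoms preserves the energy. By Proposition 8(b) and (c),
$$W\le\langle\mathsf H_J\rangle+C\sum_j\langle U_j\rangle\le\Lambda+C\Xi.$$
Condition (E) was not used.

## 6. The lower bound on $W$

### Step 1. Localization

Let $\chi_j(x)=\cos\vartheta(|x-y_j|/\ell_j)$ for $j\ge1$, and let $\chi_0=(1-\sum_{j\ge1}\chi_j^2)^{1/2}$. Then
$$\mathcal L(x):=\sum_{j\ge0}|\nabla\chi_j(x)|^2\le C\sum_{j\ge1}R_j^{-2}\,\mathbf 1(\ell_j\le|x-y_j|\le2\ell_j).$$
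For a fermionic $\Psi\in H^1$ and a map $\sigma:\{1,\dots,N\}\to\{0,\dots,M\}$, put $\Psi_\sigma=\Psi\prod_k\chi_{\sigma(k)}(x_k)$. Then $\sum_\sigma\|\Psi_\sigma\|^2=\|\Psi\|^2$, and the IMS formula reads
$$\langle\Psi,H\Psi\rangle=\sum_\sigma\Big\langle\Psi_\sigma,\Big(H-\sum_k\mathcal L(x_k)\Big)\Psi_\sigma\Big\rangle.$$
It suffices to bound the expectation of
$$\tilde H=H-\sum_k\mathcal L(x_k)-\sum_jE(Z_j,Z_j)$$
in each $\Psi_\sigma$ from below by $(\Lambda-C\Xi)\|\Psi_\sigma\|^2$.

Fix $\sigma$. Let $n_j=|\sigma^{-1}(j)|$ and $J=\{j\ge1:n_j=Z_j\}$, and let $\nu$ be as in Lemma 6. The function $\Psi_\sigma$ is antisymmetric within each group $\sigma^{-1}(j)$.

We call the ions $j\notin J$ and the individual electrons in $\sigma^{-1}(0)$ *defects*. Together they contain at most $C\nu$ particles. The localization error is therefore at most $C\sum_{j\in J}U_j+CR^{-2}\nu$.

### Step 2. Smearing the charges

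Define $\rho_j$ as in Section 3.3, also for ions. To a free electron at $x$, assign the charge density $-\ell^{-3}g((\cdot-x)/\ell)$ with $\ell=R/20$. Let $\rho_{\rm def}$ be the sum of the densities of all defects. Then $\|\rho_{\rm def}\|_1\le C\nu$.

By Newton's theorem, smearing does not increase any electron–electron repulsion. It leaves unchanged the interaction of a nucleus with any particle outside its own atom or ion, because their smeared charges do not overlap.

Hence the total Coulomb interaction among the neutral atoms and the defects is at least
$$\sum_{i<j\in J}V_{ij}+\sum_{j\in J}D(\rho_j,\rho_{\rm def})+\tfrac12D(\rho_{\rm def},\rho_{\rm def})-\tfrac12\sum_{\text{defects }b}D(\rho_b,\rho_b).$$
Here we used that $\theta_j=1$ on the support of $\Psi_\sigma$ for $j\in J$.

The self-energy of a free electron is at most $C/R$. For an ion with $n$ electrons we claim that
$$H(n,Z_j)-\tfrac12D(\rho_j,\rho_j)\ge E(n,Z_j)-CR^{-1/3}(n+1).\tag{22}$$
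If $n\le R^{1/2}$, this follows from $D(\rho_j,\rho_j)\le C(n+1)^2/R$. If $n>R^{1/2}$, use instead
$$\tfrac12D(\rho_j,\rho_j)\le\sum_{k<l}|z_k-z_l|^{-1}+C(n+1)/R.$$
By the Pauli principle and the hydrogenic spectrum,
$$\sum_k(-\Delta_{z_k}-Z_j/|z_k|)\ge-Cn^{1/3}\ge-CR^{-1/3}n.$$
Since $E(n,Z_j)\le0$, this proves (22).

Drop the kinetic energy of the free electrons and apply Lemma 6. In the sense of expectations in $\Psi_\sigma$,
$$\tilde H\ge(c-CR^{-1/3})\nu+\mathsf H_J-C\sum_{j\in J}U_j+\sum_{j\in J}D(\operatorname{div}F_j,\rho_{\rm def})+\tfrac12D(\rho_{\rm def},\rho_{\rm def}).\tag{23}$$

The right side contains no derivatives in the variables of the defects. Fix their positions and spins, and normalize the resulting function $\psi\in\mathcal H_J$ whenever it is nonzero. For almost all such choices $\psi$ is in the form domain, and $\rho_{\rm def}$ is now a fixed density.

### Step 3. The interaction with the defects

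Write $\mathcal D=D(\rho_{\rm def},\rho_{\rm def})$ and $\langle F_j\rangle=\Phi_j+\langle P_jF_jP_j\rangle$. The fields $\Phi_j$ have disjoint supports, so
$$\Big|\sum_{j\in J}D(\operatorname{div}\Phi_j,\rho_{\rm def})\Big|\le\Big(4\pi\mathcal D\sum_j\|\Phi_j\|_2^2\Big)^{1/2}\le\tfrac14\mathcal D+C\sum_j\|\Phi_j\|_2^2.\tag{24}$$

Next consider $\bar\rho_j=\operatorname{div}\langle P_jF_jP_j\rangle$. It equals
$$\bar\rho_j=\int\big[g_j(\cdot-y_j)-g_j(\cdot-y_j-z)\big]\,m_j(z)\,dz,$$
where $m_j$ is the one-electron density of $\Theta_jP_j\psi$ at site $j$. This density is supported in $|z|\le4\ell_j$ and satisfies $\int|z|^2m_j\le C$. It is even by (P).

Taylor's formula therefore gives $\bar\rho_j=\sum_{a,b}\partial_a\partial_b\kappa_j^{ab}$, where
$$\kappa_j^{ab}=-\frac12\int\!\!\int_{-1}^1(1-|t|)\,z_az_b\,g_j(\cdot-y_j-tz)\,dt\;m_j(z)\,dz$$
and $a,b$ label Cartesian components. These functions are supported in $B_j$ and satisfy $|\kappa_j^{ab}|\le CR_j^{-3}$ and $|\nabla\kappa_j^{ab}|\le CR_j^{-4}$.

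Let $u=|x|^{-1}*\sum_{j\in J}\bar\rho_j$. The $L^4$ bound for $\partial_a\partial_b(-\Delta)^{-1}$ gives
$$\|u\|_4^4\le C\Sigma_9,\qquad\|\nabla u\|_4^4\le CR^{-4}\Sigma_9.$$
Put $v=\operatorname{sgn}(u)(|u|-R^{-1/2})_+$. This is a compactly supported Lipschitz function with $|u-v|\le R^{-1/2}$ and
$$\|\nabla v\|_2^2\le R\int u^2|\nabla u|^2\le CR^{-1}\Sigma_9.$$
It follows that
$$\Big|\int u\,\rho_{\rm def}\Big|\le R^{-1/2}\|\rho_{\rm def}\|_1+C\mathcal D^{1/2}\|\nabla v\|_2\le CR^{-1/2}\nu+\tfrac14\mathcal D+CR^{-1}\Sigma_9.\tag{25}$$

### Step 4. Conclusion

The term $\frac12\mathcal D$ in (23) absorbs the two terms $\frac14\mathcal D$ in (24) and (25). By Proposition 8(a) and (c), the expectation in $\psi$ of the right side of (23) is at least
$$(c-CR^{-1/3})\nu+\Lambda(J)+(\tfrac12-CR^{-1})K-C\Xi.$$
Lemma 7 gives $\Lambda(J)\ge\Lambda-CR^{-5}\nu$. For $R\ge R_0$, the expression above is therefore at least $\Lambda-C\Xi$.

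Integrating over the defect variables and summing over $\sigma$ gives $W\ge\Lambda-C\Xi$. With Section 5 and Lemma 7, this proves the main estimates of Theorems 1 and 2. The remaining assertions of Theorem 1 follow from Lemma 4. $\square$

## 7. Proof of Proposition 3

The spatial ground states of hydrogen and helium are unique and positive, by the Perron–Frobenius argument. Their ground spaces are thus a spin doublet and a spin singlet, so (D) holds.

For (E), put
$$\epsilon(n,Z)=E(n,Z)-E(Z,Z)+\tfrac14(n-Z).$$
Every nontrivial redistribution of the electrons produces a negative ion. It therefore suffices to show, for $Z=1,2$, that $\epsilon(n,Z)\ge0$, with strict inequality for $n>Z$.

**Hydrogen** (compare [AS]). We have $E(1,1)=-\frac14$, so $\epsilon(0,1)=0$. By the HVZ theorem, $E(2,1)$ either equals $-\frac14$ or is an eigenvalue. In the latter case the repulsion is strictly positive in the eigenstate. So $E(n,1)=E(2,1)>-\frac12$ for all $n\ge2$, as required.

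**Helium.** We have $E(1,2)=-1$. The trial function $e^{-\frac{27}{32}(|x_1|+|x_2|)}$ gives $E(2,2)\le-\frac{729}{512}$. This settles $n\le2$.

For $n=3$, Liang [Li] has recently shown that $E(3,2)=E(2,2)$. We need only a weaker bound, but for all $n\ge3$, and we obtain it by Bazley's projection method [B].

The eigenvalues of $-\Delta-2/|x|$ are $-1,-\frac14,-\frac19,\dots$. Let $p_1,p_2$ be the first two spatial eigenprojections, and put
$$\pi_1=p_1\otimes p_1,\qquad\pi_2=p_1\otimes p_2+p_2\otimes p_1,\qquad\varrho=|x_1-x_2|.$$
We claim that
$$\varrho^{-1}\ge L:=\tfrac7{16}\pi_1+\tfrac1{14}\pi_2.\tag{26}$$
This follows from $\|\varrho^{1/2}L^{1/2}\|\le1$, which is the inequality
$$(\pi_1+\pi_2)\,\varrho\,(\pi_1+\pi_2)\le\tfrac{16}7\pi_1+14\,\pi_2.\tag{27}$$

With $r=|x|$, the first two radial eigenfunctions are $\phi_{1s}=\pi^{-1/2}e^{-r}$ and $\phi_{2s}=(32\pi)^{-1/2}(2-r)e^{-r/2}$. One has
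$$m(r):=\int|x-x'|\,\phi_{1s}(x')^2\,dx'=r+\frac1r-e^{-2r}\Big(\frac1r+\frac12\Big).$$
Elementary integration gives $\pi_1\varrho\pi_1=\frac{35}{16}\pi_1$ and
$$\|\pi_2\varrho\pi_1\|=\Big|\int_0^\infty r^2(2-r)e^{-3r/2}m(r)\,dr\Big|=\frac{40}{81}+\frac{344}{2401}<0.64.$$
The mean values of $r^2$ in the $1s$, $2s$ and $2p$ states are $3$, $42$ and $30$. Since $\varrho^2\le2|x_1|^2+2|x_2|^2$, we get $\|\pi_2\varrho\pi_2\|\le\sqrt{90}<9.5$. Now (27) follows from
$$\big(\tfrac{16}7-\tfrac{35}{16}\big)(14-9.5)>0.44>0.64^2.$$

Let $N_1\le2$ and $N_2$ be the occupation numbers of the first two levels. They commute, and (26) gives
$$H(n,2)\ge-N_1-\tfrac14N_2-\tfrac19(n-N_1-N_2)+\tfrac7{16}\binom{N_1}2+\tfrac1{14}N_1N_2.$$
If $N_1\le1$, the right side is at least $-\frac54-\frac14(n-2)$. If $N_1=2$, it is at least $-\frac{25}{16}-\frac19(n-2)$, because $\frac14-\frac17<\frac19$.

For $n\ge3$, both bounds exceed $-\frac{729}{512}-\frac14(n-2)$. For the second bound this uses $\frac5{36}>\frac{71}{512}$. Hence $\epsilon(n,2)>0$ for all $n\ge3$. $\square$

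## References

[A] I. Anapolitanos, *Remainder estimates for the long range behavior of the van der Waals interaction energy*, Ann. Henri Poincaré 17 (2016); arXiv:1308.4808.

[ALR] I. Anapolitanos, M. Lewin, M. Roth, *Differentiability of the van der Waals interaction between two atoms*, arXiv:1902.06683.

[AS] I. Anapolitanos, I. M. Sigal, *Long-range behavior of the van der Waals force*, Comm. Pure Appl. Math. 70 (2017); arXiv:1205.4652.

[B] N. W. Bazley, *Lower bounds for eigenvalues with application to the helium atom*, Phys. Rev. 120 (1960).

[BHHV] J.-M. Barbaroux, M. Hartig, D. Hundertmark, S. Vugalter, *Van der Waals–London interaction of atoms with pseudorelativistic kinetic energy*, Anal. PDE 15 (2022), 1375–1428.

[CCS] É. Cancès, R. Coyaud, L. R. Scott, *Van der Waals interactions between two hydrogen atoms: the next orders*, arXiv:2007.04227.

[CK] F. Coester, H. Kümmel, *Short-range correlations in nuclear wave functions*, Nucl. Phys. 17 (1960).

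[H] M. B. Hastings, *Perturbation theory and the sum of squares*, arXiv:2205.12325.

[HS] W. Hunziker, I. M. Sigal, *The quantum N-body problem*, J. Math. Phys. 41 (2000).

[L] E. H. Lieb, *Bound on the maximum negative ionization of atoms and molecules*, Phys. Rev. A 29 (1984), 3018–3028.

[Li] H. Liang, *Absence of binding for the helium anion*, arXiv:2611.19370.

[LT] E. H. Lieb, W. Thirring, *Universal nature of van der Waals forces for Coulomb systems*, Phys. Rev. A 34 (1986).

[MS] J. D. Morgan III, B. Simon, *Behavior of molecular potential energy curves for large nuclear separations*, Int. J. Quantum Chem. 17 (1980).

[O] L. Onsager, *Electrostatic interaction of molecules*, J. Phys. Chem. 43 (1939).

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
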